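\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}

\begin{document}

\title{Optimal Spreading of Many Rumors\\ on Expanders without Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $k$ rumors have to reach all $n$ nodes of a network, that nodes call random neighbors, and that a call has room for one rumor in each direction. On regular expanders, random linear network coding completes this task in the optimal $O(k+\log n)$ rounds. Protocols that merely forward rumors were known to match this on the complete graph and on static expanders of bounded degree. Is coding needed on other expanders?

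We show that it is not. We give a forwarding protocol that with high probability delivers polynomially many rumors from arbitrary origins in $O((k+\log n)/\lambda)$ rounds on every regular graph with spectral gap $\lambda$. The graph may change obliviously in every round. If each call succeeds only with probability $p$, the bound grows by a factor of $1/p$. On expanders this is optimal up to a constant factor for all degrees, all such $k$ and all $p$.

The same protocol broadcasts $k$ packets in $O((k/\delta+\log n)/\lambda)$ rounds of the CONGEST model on every graph with minimum degree $\delta$ and gap $\lambda$. For expanders and $k\ge\delta\log n$, this is within a constant factor of the optimum, where earlier algorithms lose polylogarithmic factors.
\end{abstract}

\section{Introduction}

In randomized rumor spreading, or \emph{uniform gossip}, every node of a network calls a random neighbor in each round. No routing structure is maintained, so lost calls and changing links do little harm. On an expander with $n$ nodes, a single rumor reaches everyone in $O(\log n)$ rounds~\cite{Gia11}.

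Most applications have many rumors to spread, for example the pieces of a file, and a call can carry only one of them in each direction. Spreading $k$ rumors one after another costs $\Theta(k\log n)$ rounds, while the obvious lower bound is $\Omega(k+\log n)$. To close this gap, the rumors must travel simultaneously. The nodes then have to decide which rumor to send, although they cannot see which ones are rare.

Network coding avoids this decision by sending combinations of rumors. In this paper we show that on expanders the optimal time can also be reached by \emph{forwarding protocols}, which only store, copy and pass on the original rumors.

\subsection{Algebraic Gossip}

Deb, M\'edard and Choute~\cite{DMC06} proposed that each node send a random linear combination of what it has received. On the complete graph, this \emph{algebraic gossip} spreads $\Theta(n)$ rumors in $O(n)$ rounds, whereas forwarding a random rumor takes $\Omega(n\log n)$ rounds. Haeupler~\cite{Hae11} reduced the analysis of algebraic gossip to a tail bound for a single rumor. This gives $O(k+\log n)$ rounds on the complete graph and, with the usual single-rumor estimates, on regular expanders. His method also applies to networks that change over time.

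\subsection{Gossip without Coding}

The work closest to ours is that of Sanghavi, Hajek and Massouli\'e~\cite{SHM07}. Their protocol \textsc{Interleave} alternates between pushing the newest rumor and pulling the oldest missing one. On the complete graph it delivers polynomially many rumors from a single source in $O(k+\log n)$ rounds. They note that it is more realistic for each node to call only a limited set of neighbors, and they study this case by simulation. Fernandess and Malkhi~\cite{FM06} also treat the complete graph, with rumors starting at different nodes.

On static graphs of bounded degree, every edge is used at a constant rate, so rumors can be pipelined along fixed paths; see also~\cite{GSR12}. If nodes may choose whom to call, they can pipeline along a spanning tree~\cite{ABCL11,Hae12}, but this gives up uniform calls and needs stable links. For the mobile telephone model, Newport~\cite{New17} obtains $k\cdot\mathrm{polylog}(n)$ rounds on static expanders. For uniform gossip on general regular expanders, we know of no forwarding protocol that was shown to match algebraic gossip.

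A similar gap exists in the CONGEST model, where all edges can be used in every round. Chandra et al.~\cite{CCDGL24} broadcast $k=\Omega(n)$ packets within a logarithmic factor of the optimal time. Paramonov and Wattenhofer~\cite{PW25} use branching random walks to come within a polylogarithmic factor on expanders. Emdin, Guerraoui and Paramonov achieve a factor of $O(\log^3 n)$ on all graphs~\cite{EGP26b}, and a factor of $O(\log n)$ with a centrally computed forwarding schedule~\cite{EGP26a}.

\subsection{Forwarding on Expanders}

Throughout, the rumors are numbered, each starts at one node, and the nodes have a common clock and know $n$ and the parameters in the bounds. By an expander we mean a graph whose spectral gap is at least a positive constant.

\emph{Main Result:} Let $k$ be at most polynomial in $n$. On every sequence of regular graphs with spectral gap at least $\lambda$ that is fixed in advance, and with calls that succeed independently with probability $p$, a forwarding protocol for uniform gossip delivers $k$ rumors to all nodes in $O((k+\log n)/(p\lambda))$ rounds with high probability. A call carries at most one rumor in each direction and $O(\log n)$ control bits.

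Hence coding gains at most a constant factor on regular expanders. We prove the result in a more general model of random calls, which also yields the bound $O((k/\delta+\log n)/\lambda)$ for CONGEST on graphs that need not be regular.

We take from~\cite{SHM07} the plan of first bringing each rumor to a constant fraction of the nodes, with priority for newer rumors, and then pulling in order. On the complete graph all rare rumors grow at the same rate, so a newer rumor stays rarer than an older one. On other graphs the rate depends on where a rumor is, and a newer rumor may overtake and suppress an older one. We therefore prescribe the rate. A rumor is carried by tokens that double on a fixed schedule, slowly enough for the network to keep them spread out. To analyze them, we let all potential descendants of a token develop undisturbed and afterwards discard those involved in a conflict. Doerr, Huber and Levavi~\cite{DHL10} use this device for a single rumor.

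\subsection{Organization of the Paper}

Section~\ref{sec:tools} defines the model and develops the tools. Section~\ref{sec:lower} contains the short lower bound. The protocol and its analysis are in Section~\ref{sec:upper}, which ends with the applications to uniform gossip and to CONGEST.

\section{Model and Probabilistic Tools}\label{sec:tools}

Let $V$ be a set of $n$ nodes, where $n$ exceeds a suitable absolute constant. For $f\in\RR^V$, let $\|f\|$ be the Euclidean norm, let $\bar f$ be the mean of the entries, and let $Q(f):=\sum_v (f(v)-\bar f)^2$.

\begin{defi}\label{def:model}
In each round of a \emph{call process}, each of finitely many agents either stays silent or proposes one pair of nodes. All these choices are independent. Their distributions are fixed in advance and may depend on the round. Let $q_t(e)$ be the expected number of proposals of the pair $e$ in round $t$. The process has \emph{gap} $\lambda>0$ if for all $t$, all $v\in V$ and all $f\in\RR^V$,
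\begin{equation}\label{eq:model}
\sum_{e\ni v}q_t(e)\le\tfrac14
\qquad\text{and}\qquad
\sum_{e=\{u,w\}}q_t(e)\,(f(u)-f(w))^2\ge\lambda\, Q(f).
\end{equation}
\end{defi}

Taking for $f$ the indicator of a node shows that $\lambda\le 1/2$. A proposal is \emph{isolated} if it shares no node with another proposal of the same round. The isolated proposals of round $t$ form a matching $M_t$, and only the pairs in $M_t$ communicate. Such a pair may exchange $O(\log n)$ control bits and then one rumor in each direction. Nodes keep every rumor they receive.

Let $A_t$ be the matrix that replaces $f(u)$ and $f(v)$ by their average for every $\{u,v\}\in M_t$. It is an orthogonal projection, and
\[
D_t(f):=\tfrac12\sum_{\{u,v\}\in M_t}(f(u)-f(v))^2=\|f\|^2-\|A_tf\|^2=Q(f)-Q(A_tf).
\]
The first part of the next lemma is the standard estimate for averaging over random matchings~\cite{GM96,BGPS06}. The second uses the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13}: if $Z$ is a bounded function of independent variables $X_a$, and $Z_a$ is a bounded function of all of them except $X_a$, then $\Var(Z)\le\sum_a\E((Z-Z_a)^2)$.

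\begin{lemma}\label{lem:drop}
For all $f\in\RR^V$ we have $\E(D_t(f))\ge\lambda Q(f)/4$. If $f\in[0,B]^V$, then $\Var(D_t(f))\le 3B^2\E(D_t(f))$.
\end{lemma}

\begin{proof}
Write $Z:=D_t(f)$. Give the pair $e=\{u,v\}$ the weight $g(e):=\frac12(f(u)-f(v))^2$, and let $\mu:=\sum_e q_t(e)g(e)$. Given that an agent proposes $e$, the expected number of other proposals meeting $e$ is at most $1/2$. So its proposal is isolated with probability at least $1/2$, and $\E(Z)\ge\mu/2\ge\lambda Q(f)/4$.

Let $Z_a$ be the value of $Z$ when agent $a$ is silenced. Silencing $a$ can remove its proposal from the matching, or add at most two proposals that meet it. Hence $|Z-Z_a|\le B^2$. Moreover, $|Z-Z_a|$ is at most the weight of the proposal of $a$ plus the weights of the other proposals meeting it. Therefore $\sum_a\E|Z-Z_a|\le\mu+\mu/2\le3\E(Z)$, and the Efron--Stein inequality gives the second statement.
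\end{proof}

Every node has a \emph{register} that holds at most one rumor and $O(\log n)$ further bits. In a \emph{stirring round}, each pair in $M_t$ tosses a fair coin and swaps the contents of its registers on heads. Given $M_t$, the expectation of the resulting permutation matrix is $A_t$.

We call a random vector $y\in\RR_{\ge0}^V$ \emph{negatively correlated} if $\E(\prod_{v\in I}y(v))\le\prod_{v\in I}\E(y(v))$ for all $I\subseteq V$. Deterministic vectors have this property. The next lemma is a discrete form of a classical inequality for the exclusion process~\cite{Lig85}; see~\cite{SS12} for its use with matchings.

\begin{lemma}\label{lem:neg}
Fix the matchings. A negatively correlated vector remains so if its entries are permuted by a stirring round with fresh coins, or if one entry is set to $0$.
\end{lemma}

\begin{proof}
The second operation is harmless, as it turns both sides into $0$ for every $I$ containing that entry. For the first, it suffices to treat one pair $\{u,v\}$. The means $m_u,m_v$ of its entries both become $(m_u+m_v)/2$. If $I$ contains neither node, nothing changes. If it contains exactly one, the new inequality is the average of two old ones. If it contains both, the left side is unchanged and $m_um_v\le((m_u+m_v)/2)^2$.
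\end{proof}

\begin{lemma}\label{lem:flat}
Let $W$ be a random doubly stochastic matrix with $\E(\|Wf\|^2)\le n^{-4}\|f\|^2$ whenever $\bar f=0$. With probability at least $1-1/n$, all entries of $W$ are at most $2/n$.
\end{lemma}

\begin{proof}
Apply the assumption to each unit vector minus its mean. This gives $\E(\sum_{u,v}(W_{vu}-1/n)^2)\le n^{-3}$. By Markov's inequality, the sum exceeds $n^{-2}$ with probability at most $1/n$.
\end{proof}

A \emph{shuffle} consists of $\Delta:=\lceil64/\lambda\rceil$ consecutive stirring rounds. We identify it with its permutation matrix. Shuffles are too short to mix the network, but they behave like good expanders in the following sense.

\begin{lemma}\label{lem:shuffle}
Let $S$ be a shuffle.
\begin{enumerate}
\item[(a)] If $\bar f=0$, then $\E(\|\frac12(f+Sf)\|^2)\le\frac58\|f\|^2$.
\item[(b)] If $f,g\in[0,n^{0.1}]^V$, then with probability at least $1-4n^{-0.2}$,
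\[
\langle f,Sg\rangle\le\tfrac18(\|f\|^2+\|g\|^2)+n\bar f\bar g+2n^{0.8}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Number the rounds $1,\dots,\Delta$. The matrix $\E(A_t)$ is symmetric and positive semidefinite, and it fixes constant vectors. If $\bar f=0$, then $\langle f,\E(A_t)f\rangle=\E(\|A_tf\|^2)\le(1-\lambda/4)\|f\|^2$ by Lemma~\ref{lem:drop}. So $\E(S)=\E(A_\Delta)\cdots\E(A_1)$ has norm at most $e^{-16}\le1/4$ on vectors of mean zero. Part (a) follows from $\|\frac12(f+Sf)\|^2=\frac12\|f\|^2+\frac12\langle f,Sf\rangle$.

For (b), let $g_t:=A_t\cdots A_1g\in[0,n^{0.1}]^V$ and $d_t:=D_t(g_{t-1})$. Then $\sum_t d_t\le Q(g)\le\|g\|^2\le n^{1.2}$. Let $\hat d_t$ be the expectation of $d_t$ given $M_1,\dots,M_{t-1}$. The martingale differences $\hat d_t-d_t$ are orthogonal, so by Lemma~\ref{lem:drop} their sum has variance at most $3n^{0.2}\sum_t\E(d_t)\le3n^{1.4}$. Thus the sum is at most $n^{0.8}$ with probability at least $1-3n^{-0.2}$. Since $\hat d_t\ge\lambda Q(g_{t-1})/4\ge\lambda Q(g_\Delta)/4$, we then have
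\[
16\,Q(g_\Delta)\le\sum_t\hat d_t\le\|g\|^2+n^{0.8},
\]
and consequently
\[
\langle f,g_\Delta\rangle-n\bar f\bar g\le\|f\|\sqrt{Q(g_\Delta)}\le\tfrac18\|f\|^2+2Q(g_\Delta)\le\tfrac18(\|f\|^2+\|g\|^2+n^{0.8}).
\]
Now fix the matchings. Then $\langle f,Sg\rangle$ has mean $\langle f,g_\Delta\rangle$. By Lemma~\ref{lem:neg}, distinct entries of $Sg$ have nonpositive covariance, so its variance is at most $n^{1.4}$. It therefore exceeds its mean by $n^{0.8}$ with probability at most $n^{-0.2}$.
\end{proof}

\section{Lower Bound for Forwarding and Coding}\label{sec:lower}

The following folklore argument shows what we have to aim for. It covers forwarding as well as linear network coding.

\begin{theorem}\label{thm:lower}
Suppose that the calls of different rounds are independent, that each node takes part in at most $\rho$ calls per round in expectation, and that a call carries one rumor, or one linear combination of rumors, in each direction. Delivering $k\ge1$ rumors from one source to all nodes with probability at least $1/2$ takes $\Omega((k+\log n)/\rho)$ rounds.
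\end{theorem}

\begin{proof}
The source must take part in at least $k$ calls. Within $T$ rounds, this has probability at most $\rho T/k$. Also, the expected number of nodes reached from the source by a chain of calls grows by a factor of at most $1+\rho$ per round. So all nodes are reached with probability at most $e^{\rho T}/n$. Hence $\rho T\ge\max\{k/2,\ln(n/2)\}$.
\end{proof}

For uniform gossip on regular graphs with success probability $p$, we have $\rho=2p$. For $\lambda\le1/4$, proposing each pair independently with probability $\lambda/n$ gives a call process with gap $\lambda$ and $\rho\le\lambda$. Thus no general bound in terms of the gap can be better than $O((k+\log n)/\lambda)$.

\section{Upper Bound for Forwarding}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $c>0$ there are a constant $C$ and a forwarding protocol, depending only on $c$, $n$ and $\lambda$, with the following property. In every call process with gap $\lambda$, for every choice of origins and every $j$, all nodes know rumor $j$ after
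\[
C\,(j+\log n)/\lambda
\]
rounds with probability at least $1-n^{-c}$. The constant $C$ depends only on $c$.
\end{theorem}

Let $K:=\lceil\log_2n\rceil$. We divide the rumors into consecutive \emph{batches} of $K$ rumors, the last possibly smaller, and spend $O(K/\lambda)$ rounds on each. Until Section~\ref{sec:proof} we consider a single batch and number its rumors $1,\dots,\kappa$, where $\kappa\le K$.

There are three phases. The \emph{scattering phase} takes each rumor to a nearly random node. The \emph{branching phase} brings each rumor from there to a constant fraction of the nodes. The \emph{pull phase} informs the rest. All registers are cleared between phases.

\subsection{The Scattering Phase}

This phase starts with $T:=\lceil700K/\lambda\rceil$ stirring rounds. Before each of them, a node with an empty register loads into it one rumor of the batch that originates at this node and has not been loaded yet, if there is one. Then $\lceil16K/\lambda\rceil$ stirring rounds without loading follow. The \emph{launch node} $z_j$ is the node whose register holds rumor $j$ at the end. If $j$ was never loaded, $z_j$ is its origin.

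\begin{lemma}\label{lem:scatter}
There is an event $\cE$, determined by this phase and of probability at least $1-2/n$, such that for all $i\ne j$ and all $u,v\in V$,
\[
\Pr(\cE,\ z_i=u,\ z_j=v)\le16/n^2.
\]
\end{lemma}

\begin{proof}
Think of the register contents as lying in $n$ carriers, one at each node, which the stirring moves regardless of what they contain. Fix a node $o$. Before each of the first $T$ rounds, mark the carrier at $o$. Let $R$ be the number of carriers that get marked.

If $R\ge K$, then all rumors of $o$ are loaded. Indeed, if one were left over, every marked carrier would hold a rumor after its visit to $o$. These rumors would be distinct, but there are at most $K-1$ others. We show that $R<K$ is unlikely.

Let $w_t\in\{0,1\}^V$ indicate the positions of the unmarked carriers after $t$ rounds, and let $x_t:=1-\E(w_t\mid M_1,\dots,M_T)$. Then $x_0=0$ and $x_t=A_ty_t$, where $y_t$ arises from $x_{t-1}$ by raising the entry at $o$ to $1$. Let $\mu:=\sum_vx_T(v)$, which is the total amount by which this entry has been raised. Raising it by $\eta$ increases the squared norm by at most $2\eta$. Therefore
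\[
\sum_{t\le T}D_t(y_t)\le2\mu.
\]
Put $\xi_t:=D_t(y_t)/Q(y_t)\in[0,1]$, with $\xi_t:=1$ if $Q(y_t)=0$. Given the earlier matchings, $\xi_t$ has mean at least $\lambda/4$. As $e^{-\xi}\le1-\xi/2$ on $[0,1]$, we get $\E(\exp(-\sum_t\xi_t))\le e^{-\lambda T/8}$.

Suppose that $\mu<10K$. Then $\bar y_t\le1/2$ and $y_t(o)=1$, so $Q(y_t)\ge1/4$ for all $t$. It follows that $\sum_t\xi_t\le8\mu<80K$. Hence
\[
\Pr(\mu<10K)\le e^{80K-\lambda T/8}\le n^{-7}.
\]
Now fix matchings with $\mu\ge10K$. By Lemma~\ref{lem:neg}, $w_T$ is negatively correlated. Expanding the product, we obtain
\[
\E(2^{-R})=\E\Big(\prod_v\frac{1+w_T(v)}2\Big)\le\prod_v\Big(1-\frac{x_T(v)}2\Big)\le e^{-5K}.
\]
So $R<K$ has conditional probability at most $2^Ke^{-5K}\le n^{-4}$. By a union bound over $o$, all rumors are loaded with probability at least $1-1/n$.

Let $W$ be the product of the matrices $A_t$ of the remaining rounds. By Lemma~\ref{lem:drop}, $\E(\|Wf\|^2)\le e^{-4K}\|f\|^2$ whenever $\bar f=0$. Let $\cE$ be the event that all rumors are loaded and all entries of $W$ are at most $2/n$. Lemma~\ref{lem:flat} gives $\Pr(\cE)\ge1-2/n$.

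Fix the first $T$ rounds and the remaining matchings so that $\cE$ holds. Then $z_i\ne z_j$. The indicator vector of $\{z_i,z_j\}$ is negatively correlated by Lemma~\ref{lem:neg}, and each entry has mean at most $4/n$. This yields the bound $16/n^2$.
\end{proof}

\subsection{The Branching Phase}

Let $r:=120$. Let $N=2^\ell$ be the largest power of two not exceeding $n/(16r)$, and let $\beta:=1/(384r)$.

The phase consists of $K+\ell$ \emph{periods}. In period $j+a$, where $0\le a\le\ell$, rumor $j$ has \emph{age} $a$. At the start of age $0$, the node $z_j$ creates one \emph{token} of type $j$. At the start of each of the ages $1,\dots,\ell$, every token of type $j$ is replaced by two children at the same node. At the end of age $\ell$, the tokens of type $j$ are removed.

A period consists of $r$ \emph{moves}, each with the following three steps.
\begin{enumerate}
\item Every node deletes all its tokens except those of the highest type it holds.
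\item Every remaining token tosses a fair coin and enters the register of its node on heads.
\item A shuffle is performed. Then the tokens leave the registers.
\end{enumerate}
By Step~1, the tokens in a register have the same type. They are represented by one copy of the rumor, its index and their number. In particular, a node that holds a token of type $j$ knows rumor $j$. The phase takes $(K+\ell)r\Delta=O(K/\lambda)$ rounds.

\begin{theorem}\label{thm:branch}
With probability $1-O(n^{-0.2}\log^2n)$, every rumor of the batch is known to at least $\beta n$ nodes after the branching phase.
\end{theorem}

For the proof we use the \emph{free process}, in which Step~1 is omitted and registers can hold tokens of several types. Name each token by its type and its place in the binary family tree, and couple the two processes by using the same shuffles and the same coins for tokens of the same name. Each token of the real process is then at the same node as its free counterpart.

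At the start of a move, a free token is \emph{in conflict} if its node holds a free token of a higher type. A free token exists in the real process if neither it nor any of its ancestors has been in conflict. At age $a$ there are exactly $2^a$ free tokens of type $j$, and at most $1+2+\dots+2^{a-1}<2^a$ free tokens of higher types.

Fix a rumor $j$, and let $m:=\lceil(\log_2n)/20\rceil$, so that $2^m\le2n^{0.05}$. We show that few of its free tokens are lost to conflicts, and that they occupy many nodes.

\subsubsection{Losses through Conflicts.}

While a rumor has few tokens, a single conflict could destroy most of them. The scattering phase makes this unlikely.

\begin{claim}\label{cl:early}
With probability $1-O(n^{-0.9})$, no token of type $j$ is in conflict at an age $a<m$.
\end{claim}

\begin{proof}
Fix the shuffles and coins of the branching phase, which are independent of the scattering phase. At a given time, a given free token of type $i$ is at the node $\pi(z_i)$. Here the permutation $\pi$ is the product of the shuffles for which it or its ancestors tossed heads. So two given tokens of types $i\ne j$ share a node at a given time for exactly $n$ values of $(z_i,z_j)$. By Lemma~\ref{lem:scatter}, the probability that $\cE$ holds and this happens is at most $16/n$. There are at most $r\sum_{a<m}4^a=O(n^{0.1})$ relevant choices of a move and two tokens.
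\end{proof}

At later ages, the rumor's own coins protect it, wherever the other rumors are.

\begin{claim}\label{cl:late}
Consider the start of a move at age $a$, where $m\le a\le\ell$. With probability $1-O(n^{-0.5})$, the fraction of the free tokens of type $j$ that are in conflict is at most $2^{a+1}/n+n^{-0.2}$, and no node holds more than $n^{0.1}$ of them.
\end{claim}

\begin{proof}
Group the $2^a$ tokens into families of size $2^m$ according to their ancestor at the start of age $a-m$. At least $rm$ moves have taken place since then. Let $W$ be the product of the matrices $\frac12(I+S)$ over the shuffles $S$ of these moves. As $(5/8)^3<1/4$, we have $(5/8)^{rm}\le2^{-80m}\le n^{-4}$. By Lemmas~\ref{lem:shuffle}(a) and~\ref{lem:flat}, all entries of $W$ are at most $2/n$ with probability at least $1-1/n$.

Fix all shuffles so that this holds. Fix also the launch nodes, the coins of all other types, and the coins of type $j$ before age $a-m$. The families are now independent, and the position of each token is distributed according to a column of $W$. The nodes holding free tokens of higher types form a fixed set of size less than $2^a$.

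The number $X$ of tokens in conflict is thus a sum of independent variables with values in $[0,2^m]$, and $\E(X)\le2\cdot4^a/n$. Hence $\Var(X)\le2^m\E(X)$, and Chebyshev's inequality gives
\[
\Pr\big(X/2^a>2^{a+1}/n+n^{-0.2}\big)\le2^{m+1}n^{-0.6}=O(n^{-0.55}).
\]

Let $x(v)$ be the number of tokens at $v$. Then $x(v)/2^m$ is a sum of independent variables with values in $[0,1]$, and its mean is at most $2N/n\le1$. Since $e^s\le1+2s$ on $[0,1]$, we have $\E(\exp(x(v)/2^m))\le e^2$. So $\Pr(x(v)>n^{0.1})\le\exp(2-n^{0.05}/2)$, and a union bound over $v$ completes the proof.
\end{proof}

\subsubsection{The Number of Occupied Nodes.}

\begin{claim}\label{cl:norm}
Let $x^*(v)$ be the number of free tokens of type $j$ at $v$ after the last move of age $\ell$. With probability $1-O(n^{-0.2}\log n)$, we have $\|x^*\|^2\le3N$.
\end{claim}

\begin{proof}
Consider one move, and let $x$ and $x'$ count the free tokens of type $j$ at its start and at its end. Condition on the past, and suppose that all entries of $x$ are at most $n^{0.1}$. Write $x=f+g$, where $g$ counts the tokens that enter the registers. Then $x'=f+Sg$, where $S$ is the shuffle of this move.

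The variables $f(v)^2+g(v)^2$ are independent, lie in $[0,n^{0.2}]$ and have mean $(x(v)^2+x(v))/2$. By Chebyshev's inequality, with probability at least $1-n^{-0.2}$,
\[
\|f\|^2+\|g\|^2\le\tfrac12(\|x\|^2+N)+n^{0.8}.
\]
The shuffle is independent of $f$ and $g$, and $n\bar f\bar g\le N^2/(4n)$. So Lemma~\ref{lem:shuffle}(b) shows that with probability at least $1-5n^{-0.2}$,
\begin{align*}
\|x'\|^2&=\|f\|^2+\|g\|^2+2\langle f,Sg\rangle\\
&\le\tfrac54(\|f\|^2+\|g\|^2)+\frac{N^2}{2n}+4n^{0.8}\\
&\le\tfrac58\|x\|^2+\tfrac58N+\frac{N^2}{2n}+6n^{0.8}
\ \le\ \tfrac58\|x\|^2+N.
\end{align*}
The last step uses $n/(32r)<N\le n/(16r)$.

The assumption on the entries of $x$ is trivial at ages below $m$, and Claim~\ref{cl:late} provides it at the other ages. There are $O(\log n)$ moves. Hence $\|x'\|^2\le\frac58\|x\|^2+N$ holds for all of them with probability $1-O(n^{-0.2}\log n)$.

On this event, a period whose first move starts with $\|x\|^2\le12N$ ends with $\|x\|^2\le(5/8)^r\cdot12N+\frac83N\le3N$. The next doubling multiplies $\|x\|^2$ by $4$. Since $\|x\|^2=1$ at the start of age $0$, the claim follows by induction.
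\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
With probability $1-O(n^{-0.2}\log n)$, the events of Claims~\ref{cl:early} and~\ref{cl:norm} hold for rumor $j$, and so does the event of Claim~\ref{cl:late} for all moves. All tokens of the same age have equally many descendants at age $\ell$. So the fraction of the $N$ final free tokens with a conflict in their line of descent is at most
\[
r\sum_{a=m}^{\ell}\Big(\frac{2^{a+1}}n+n^{-0.2}\Big)\le\frac{4rN}n+o(1)\le\frac12.
\]
Thus at least $N/2$ of them exist in the real process. Let $H$ be the set of nodes that hold these tokens. By the Cauchy--Schwarz inequality,
\[
(N/2)^2\le\Big(\sum_{v\in H}x^*(v)\Big)^2\le|H|\cdot3N.
\]
Hence $|H|\ge N/12\ge\beta n$, and all nodes in $H$ know rumor $j$. A union bound over $j\le\kappa$ proves the theorem.
\end{proof}

\subsection{The Pull Phase}

This phase lasts $\lceil72K/(\beta^2\lambda)\rceil$ rounds. In each of them, every matched node asks its partner for the lowest-numbered rumor of the batch that it lacks. The partner sends this rumor if it has it.

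\begin{lemma}\label{lem:pull}
If every rumor of the batch is known to at least $\beta n$ nodes at the start of the pull phase, then with probability at least $1-1/n$ all nodes know all of them at its end.
\end{lemma}

\begin{proof}
Let $h(v)$ be the largest $h\in\{0,\dots,\kappa\}$ such that $v$ knows the rumors $1,\dots,h$. Define
\[
U_j:=\{v: h(v)<j\}\qquad\text{and}\qquad\Psi:=\sum_{j=1}^{\kappa}2^{-j}|U_j|.
\]
Suppose that $\{u,v\}\in M_t$ and $h(v)<h(u)$. Then the request of $v$ is served. This lowers $\Psi$ by at least $2^{-h(v)-1}\ge\frac12\sum_{h(v)<j\le h(u)}2^{-j}$. The indices in this sum are exactly those for which $U_j$ separates $u$ from $v$. So $\Psi$ falls by at least $\sum_j2^{-j}D_t(\mathbf 1_{U_j})$. By Lemma~\ref{lem:drop}, its expected decrease is at least
\begin{equation}\label{eq:drift}
\frac\lambda4\sum_{j=1}^\kappa2^{-j}|U_j|\Big(1-\frac{|U_j|}n\Big).
\end{equation}

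The sets $U_j$ increase with $j$. Let $i$ be the largest index with $|U_i|\le(1-\beta/2)n$, which exists since $|U_1|\le(1-\beta)n$. Let $\Psi':=\sum_{j\le i}2^{-j}|U_j|$. If $i<\kappa$, then the nodes in $U_{i+1}\setminus U_i$ lack rumor $i+1$, so there are at most $(1-\beta)n$ of them. This gives $|U_i|\ge\beta n/2$, and therefore
\[
\Psi-\Psi'\le2^{-i}n\le(2/\beta)\Psi'.
\]
Thus $\Psi'\ge\beta\Psi/3$, which is also true if $i=\kappa$. It follows that \eqref{eq:drift} is at least $\lambda\beta\Psi'/8\ge\lambda\beta^2\Psi/24$.

Initially $\Psi\le n$, so $\E(\Psi)\le ne^{-3K}$ at the end of the phase. A positive value of $\Psi$ is at least $2^{-K}$. Hence $\Pr(\Psi>0)\le(4/e^3)^K\le1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}

The three phases have fixed lengths and take $O(K/\lambda)$ rounds in total. By Theorem~\ref{thm:branch} and Lemma~\ref{lem:pull}, they deliver a batch to all nodes except with probability $O(n^{-0.2}\log^2n)\le n^{-0.1}$. This holds whatever happened in earlier rounds.

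We run the three phases $\lceil10c\rceil$ times for each batch, starting from the origins each time, and then turn to the next batch. A batch fails in all its runs with probability at most $n^{-c}$. Rumor $j$ belongs to batch $\lceil j/K\rceil$, whose runs end after $O(\lceil10c\rceil(j+K)/\lambda)$ rounds.\qed

\subsection{Upper Bounds for Uniform Gossip and CONGEST}

Let $0<\lambda\le1$. A graph $G=(V,E)$ with degrees $d_v\ge1$ has spectral gap at least $\lambda$ if the second smallest eigenvalue of its normalized Laplacian is at least $\lambda$. Equivalently, for all $f\in\RR^V$,
\begin{equation}\label{eq:gap}
\sum_{\{u,v\}\in E}(f(u)-f(v))^2\ge\lambda\min_{b\in\RR}\sum_vd_v(f(v)-b)^2.
\end{equation}
In both corollaries, $k$ is at most polynomial in $n$, and the failure probability can be made smaller than any fixed power of $1/n$.

\begin{cor}\label{cor:gossip}
Let $G_1,G_2,\dots$ be graphs on $V$, fixed in advance, with spectral gap at least $\lambda$ and all degrees between $\dmin$ and $\dmax$. In round $t$, let every node call a uniformly random neighbor in $G_t$, and let each call be established independently with probability $p$. Then a forwarding protocol delivers $k$ rumors to all nodes with high probability in
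\[
O\Big(\frac{\dmax}{\dmin}\cdot\frac{k+\log n}{p\lambda}\Big)\ \text{rounds.}
\]
\end{cor}

\begin{proof}
The agents are the nodes. A node of current degree $d$ whose call is established declares it a proposal with probability $d/(8\dmax)$. All other calls are ignored. Each node sees the proposals it belongs to, so one control bit in each direction tells a pair whether its proposal is isolated.

Every edge $e$ of $G_t$ has $q_t(e)=p/(4\dmax)$. This gives the first condition in~\eqref{eq:model}. By~\eqref{eq:gap}, the second holds with gap $p\lambda\dmin/(4\dmax)$. Now apply Theorem~\ref{thm:upper} and a union bound over the rumors.
\end{proof}

For regular graphs, the same proof works with $\dmin=\dmax$ equal to the degree of $G_t$, even if this degree depends on $t$. This is the main result stated in the introduction. For constant $\lambda$ it matches Theorem~\ref{thm:lower}.

In the CONGEST model, packets have $\Theta(\log n)$ bits, and every edge carries $O(\log n)$ bits in each direction per round.

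\begin{cor}\label{cor:congest}
On a graph with minimum degree $\delta$ and spectral gap at least $\lambda$, a forwarding algorithm broadcasts $k$ packets from arbitrary origins with high probability in $O((k/\delta+\log n)/\lambda)$ CONGEST rounds.
\end{cor}

\begin{proof}
Each vertex $v$ simulates $s_v:=\lceil d_v/\delta\rceil$ virtual nodes. Their total number lies between $n$ and $n^2$. This number and $\delta$ can be computed on a breadth-first search tree in time proportional to the diameter, which is $O(\log n/\lambda)$. We run $\delta$ instances of the protocol on the virtual nodes and assign the packets to them by their numbers modulo $\delta$.

The agents are the edges. In each round, the edge $\{u,v\}$ becomes active with probability $1/4$. It then chooses an instance, a virtual node of $u$ and a virtual node of $v$, independently and uniformly, and proposes this pair in this instance. An edge serves at most one instance per round, so $O(1)$ CONGEST rounds simulate one round of all instances.

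Fix an instance. Each virtual pair over the edge $\{u,v\}$ is proposed with probability $1/(4\delta s_us_v)$. A virtual node of $u$ therefore belongs to $d_u/(4\delta s_u)\le1/4$ proposals in expectation. Given a function $f$ on the virtual nodes, let $\mu_v$ and $\sigma_v^2$ be its mean and variance on those of $v$. By~\eqref{eq:gap} and $d_v/\delta\ge s_v/2$, the quadratic form in~\eqref{eq:model} equals
\begin{align*}
\frac1{4\delta}\sum_{\{u,v\}\in E}\big((\mu_u-\mu_v)^2+\sigma_u^2+\sigma_v^2\big)
&\ge\frac\lambda8\min_{b\in\RR}\sum_vs_v\big((\mu_v-b)^2+\sigma_v^2\big)\\
&=\frac\lambda8\,Q(f).
\end{align*}
So each instance runs on a call process with gap $\lambda/8$ and has at most $\lceil k/\delta\rceil$ packets. Theorem~\ref{thm:upper} and a union bound over all packets complete the proof.
\end{proof}

A vertex of degree $\delta$ has to send or receive every packet, so $\Omega(k/\delta)$ rounds are necessary even with coding. Corollary~\ref{cor:congest} is therefore optimal up to a constant factor on all expanders once $k\ge\delta\log n$.

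\section{Conclusion}

Uniform gossip spreads $k$ rumors on every regular expander in $\Theta(k+\log n)$ rounds without network coding, and this remains true under oblivious changes of the graph and a constant rate of failed calls. The constants in our proof are large, and we have not tried to optimize them.

Two questions remain. On graphs with a small gap, the bounds for algebraic gossip in terms of minimum cut and conductance~\cite{Hae11} can be smaller than ours. Can forwarding achieve $O((k+\log n)/\phi)$ rounds, where $\phi$ is the conductance? Also, Corollary~\ref{cor:gossip} loses the factor $\dmax/\dmin$. We do not know whether this loss can be avoided for uniform gossip on very irregular expanders.

\end{document}
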